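\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{corr}{Corollary}[section]

\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\delin}{\delta_{\rm in}}
\newcommand{\gout}{g_{\rm out}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\Capa}{\mathcal{C}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bx}{\bs{x}}
\newcommand{\bG}{\bs{G}}

\title{Bayes-Optimal Estimation in Generalized Linear Models\\ at a Polynomial Rate and Without a Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

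\begin{document}
\maketitle

\begin{abstract}
Spatial coupling allows message passing to reach the Bayes-optimal error of a generalized linear model (GLM). The known theorems require the prior and smooth denoisers, and they give no polynomial bound on the dimension needed for a given accuracy. We remove these restrictions. For any nontrivial output channel and sampling ratio $\delta$, we construct a sensing matrix with $(\delta+O(n^{-c}))n$ rows and a polynomial-time decoder, neither of which depends on the signal. For every normalized signal with entries at most $n^c$ in magnitude, the decoder comes within $O(n^{-c})$ of the Bayes-optimal error for the empirical distribution of that signal. For noiseless channels, this benchmark is taken at resolution $n^{-c}$. Sign-symmetric models are included, with recovery up to sign. The main tool is a calibrated form of approximate message passing that performs at least as well as state evolution for polynomially many iterations, with no smoothness or stability assumption. As a consequence, noiseless phase retrieval and rectified linear regression are solved to polynomial accuracy above the information dimension and twice the information dimension, respectively. We also prove that spatially coupled sparse regression codes achieve the capacity of the Gaussian channel, and of every discrete memoryless channel, with block length and running time polynomial in the inverse gap to capacity.
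\end{abstract}

\section{Introduction}

In a generalized linear model (GLM), an unknown signal $\bx\in\reals^n$ is observed through
\begin{equation}
 y_i=\varphi(z_i,\varepsilon_i),\quad i\in[m],\qquad \bs z=\bs A\bx .
\end{equation}
The sensing matrix $\bs A$ and the function $\varphi$ are known, and the noise variables $\varepsilon_i$ are i.i.d.\ with a known law. Linear regression, phase retrieval, 1-bit compressed sensing and the decoding of sparse regression codes all have this form.

For an i.i.d.\ Gaussian matrix and an i.i.d.\ signal, Barbier et al.\ \cite{BKMMZ} computed the limit of the minimum mean-squared error (MMSE) as $m/n\to\delta$. Generalized approximate message passing (GAMP) \cite{Rangan} often stops far above this limit. Spatial coupling closes the gap by giving $\bs A$ a band structure, along which a decoding wave can travel. It was proposed for compressed sensing in \cite{KP,KMSSZ} and analyzed rigorously for linear models by Donoho, Javanmard and Montanari \cite{DJM}. Pascual Cobo, Hsieh and Venkataramanan \cite{PHV} proved that spatially coupled GAMP attains the limiting MMSE in GLMs with a known prior, Lipschitz denoisers and no sign symmetry.

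In these theorems the dimension tends to infinity first, while the coupling parameters and the number of iterations stay fixed. Efficiency in this order of limits is a weak requirement. One could cut the signal into pieces of a fixed length, measure each piece with its own i.i.d.\ matrix, and compute the posterior means by brute force. This also comes within $\epsilon$ of the limiting MMSE, and it takes time linear in $n$, with a constant exponential in the length of a piece. The substantive question is therefore the following.
\begin{center}
\emph{Can the Bayes-optimal error be reached within $\epsilon$, with dimension and time polynomial in $1/\epsilon$?}
\end{center}
A quantitative theory of this kind is called for in \cite[Sec.~6]{PHV}. For sparse regression codes (SPARCs) the question is the open problem of a polynomial gap to capacity \cite{VTB}. The gaps proved for efficient SPARC decoders decay only as inverse powers of the logarithm of the block length \cite{JB,RV19}.

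The difficulty is the number of iterations. A rate loss of $\epsilon$ calls for a chain of about $1/\epsilon$ coupling windows, and the wave advances by at most one window per iteration. General finite-sample analyses of AMP cover about $\log n/\log\log n$ iterations \cite{RV18,RHV,CR}. Li and Wei \cite{LW22,LW24} reach polynomially many iterations in particular models, where they can show that the approximation error contracts. Chen, Shen and Xu \cite{CSX} follow randomly initialized AMP for noiseless phase retrieval over a growing horizon, with an i.i.d.\ design. Contraction is not available for a traveling wave, since a perturbation that shifts the wave does not decay.

We answer the question affirmatively, for every output channel. Our decoder also needs no prior. It competes with the Bayes rule for the empirical distribution of the individual signal, as in Robbins' compound decision problem \cite{Robbins}. Earlier work on unknown priors includes adaptive GAMP \cite{KRFU}, which learns a parametric prior and matches the asymptotic error of GAMP, and the universal decoders of \cite{JP}, which are not known to run in polynomial time.

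\paragraph{Structure of the paper and main contributions.}
Section~\ref{sec:model} describes the design and the decoder, which we call calibrated GAMP. Theorem~\ref{thm:SE} bounds its error by a state evolution recursion. The block size it requires is polynomial in the number of iterations, the number of blocks and the inverse accuracy.

Section~\ref{sec:bayes} contains the main result, Theorem~\ref{thm:main}, on Bayes-optimality at a polynomial rate. It covers the sign-symmetric models left open in \cite{PHV}. Corollary~\ref{cor:noiseless} shows that the noiseless thresholds suggested in \cite[Sec.~6]{PHV} are achievable. Section~\ref{sec:codes} gives the polynomial gap to capacity for SPARCs (Theorem~\ref{thm:codes}). The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} discusses limitations. We do not optimize the exponents.

\paragraph{Technical Ideas.}
The decoder multiplies the matrix only by vectors orthogonal to those it has already used. Gaussian conditioning \cite{Bolt,BM} then turns each product into a new Gaussian observation of $\bx$ or $\bs z$, provided a few scalar overlaps are known. Orthogonalized and long-memory versions of AMP appear in \cite{MW,Tak}. The decomposition of iterates into Gaussian vectors and a residual, with a covering argument over the coefficients, is used in \cite{LW22,LW24}.

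Standard AMP predicts the overlaps, so an error in one iteration is passed to the next. Our main idea is to measure them instead. One family of overlaps is read from a weak known component of the signal, the \emph{pilot}. The other is estimated from a vanishing fraction of held-out rows. The approximation errors then add up rather than multiply. The held-out rows also let the decoder learn its denoiser. A small amount of injected noise, followed by a change of measure, removes all smoothness conditions on the channel. Finally, we prove a quantitative form of threshold saturation by a summation by parts, in the spirit of \cite{YJNP,KRU}.

\paragraph{Notation.}
We use $[n]=\{1,\dots,n\}$ and $u_+=\max\{u,0\}$. The norm $\|\cdot\|$ is Euclidean and logarithms are natural. Running times count real arithmetic operations, Gaussian samples, and evaluations of elementary functions and of the scalar function $\gout$ defined below.

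\section{Spatially Coupled GLMs with Calibration}\label{sec:model}

\subsection{Model assumptions}

Let $\Pout(\cdot\mid z)$ be the law of $\varphi(z,\varepsilon_i)$. We assume only that this channel is \emph{nontrivial}, meaning that $\Pout(\cdot\mid z)$ is not the same for almost all $z$. It is \emph{even} if $\Pout(\cdot\mid z)=\Pout(\cdot\mid-z)$ for almost all $z$. We normalize the signal entries and the $z_i$ to have unit second moment. Other normalizations can be absorbed into $\varphi$.

For $\tau\in(0,1]$, let $P\sim\normal(0,1-\tau)$ and $G\sim\normal(0,1)$ be independent, and let
\begin{equation}\label{eq:PZY}
 Z=P+\sqrt\tau\,G,\qquad Y\sim\Pout(\cdot\mid Z).
\end{equation}
The output function of Bayes GAMP and its second moment are
\begin{equation}
 \gout(p,y;\tau)=\frac1\tau\,\E\{Z-P\mid P=p,Y=y\},\qquad J(\tau)=\E\{\gout(P,Y;\tau)^2\}.
\end{equation}
We fix a measurable version of $\gout$, and put $J(\tau)=J(1)$ for $\tau>1$.

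\begin{lemma}\label{lem:J}
The function $J$ is non-increasing, and $\tau J(\tau)\le\min\{1,2I(Z;Y\mid P)\}$ for $\tau\le1$. If $S$ is a measurable set and $(a_i)_{i\ge0}$ are the coefficients of $z\mapsto\Pout(S\mid z)$ in the orthonormal Hermite basis, then
\begin{equation}\label{eq:hermite}
 J(1-q)\ge\sum_{i\ge1}i\,a_i^2\,q^{i-1},\qquad 0<q<1.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:J}. For a nontrivial channel the lemma gives $J(1/2)>0$. Hence the constant
\begin{equation}
 \mu:=\E\big|\E\{G\mid P,Y\}\big|,\quad\text{computed at }\tau=1/2,
\end{equation}
is positive.

The signal consists of blocks $\bx_1,\dots,\bx_\C$, each made of $N$ sections in $\reals^M$. For a random section $X\sim P_X$ and an independent $G_0\sim\normal(0,I_M)$, write
\[
 \mmse(\gamma)=\E\big\|X-\E\{X\mid\gamma X+\sqrt\gamma\,G_0\}\big\|^2 .
\]
In this section the signal is deterministic, and we consider two settings.
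\begin{itemize}
\item \emph{Scalar setting.} Here $M=1$. We write $\mmse_\sfc$ for the MMSE function of the empirical distribution of $\bx_\sfc$.
\item \emph{Coding setting.} Each section is a standard basis vector of $\reals^M$. We write $\mmse_\sfc$ for the MMSE function of a uniformly random basis vector.
\end{itemize}
We also use a pilot vector $\bx_0\in\reals^k$, and the decoder holds a unit vector $\bs d$ close to $\bx_0$. For codes, $k=1$ and $\bx_0=\bs d=1$. For estimation, $\bx_0$ will be a random linear sketch of the signal, and $\bs d$ will be computed from a few additional measurements. No side information is needed.

\subsection{Spatially Coupled Sensing Matrix}

The design has an accuracy parameter $\eta\le1/10$, a precision $\theta$ with $1/\theta$ an integer, and integers $T$ and $K$. It is built from a nonnegative $\R\times\C$ base matrix $\bs W$, whose column sums are at most $1$ and whose row sums are at most $1-\eta$. Put $W_{\sfr0}=1-\eta-\sum_{\sfc=1}^\C W_{\sfr\sfc}$.

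\paragraph{Coupled rows.}
Row block $\sfr$ has $m_0=\delin N$ rows and is given by
\begin{equation}\label{eq:design}
 \bs z_\sfr=\bG_\sfr\bs s_\sfr,\qquad
 \bs s_\sfr=\Big(\sqrt\eta\,\bx_0,\ \sqrt{W_{\sfr0}}\,\bx_0,\ \big(\sqrt{W_{\sfr\sfc}/N}\,\bx_\sfc\big)_{\sfc\in[\C]}\Big).
\end{equation}
The $\bG_\sfr$ are independent matrices with i.i.d.\ $\normal(0,1)$ entries, known to the decoder. The first copy of the pilot is used for calibration. The second gives the rows at the ends of the chain the same strength as the other rows.

Our applications use the base matrix of \cite{RHV,PHV}, scaled by $1-\eta$.

\begin{defi}\label{def:W}
The $(\omega,\Lambda)$ base matrix has $\C=\Lambda$ and $\R=\Lambda+\omega-1$. Its entries are $W_{\sfr\sfc}=(1-\eta)/\omega$ if $\sfc\le\sfr\le\sfc+\omega-1$, and zero otherwise.
\end{defi}

\paragraph{Calibration rows.}
Let $\bar\bx=(\bx_1,\dots,\bx_\C)/\sqrt{\C N}$. We add $T(\R+\C K)$ batches, each with $\theta^{-3}$ rows of the form
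\[
 z_i=\big(\<\bs a_i^0,\bx_0\>+\<\bs a_i,\bar\bx\>\big)/\sqrt2,
\]
where $\bs a_i^0,\bs a_i$ are independent standard Gaussian vectors. Given a vector $\bs v$, the decoder spends one unused batch to estimate $\<\bs v,\bar\bx\>$ by
\begin{equation}\label{eq:calib}
 \frac{\theta^3}{\mu}\sum_{i\in\text{batch}}\operatorname{sign}\Big(\gout\big(\<\bs a_i^0,\bs d\>/\sqrt2,\;y_i;\;1/2\big)\Big)\,\<\bs a_i,\bs v\>.
\end{equation}
The rows themselves do not depend on $\bs v$, so the design is non-adaptive.

\subsection{Calibrated Generalized AMP}\label{sec:alg}

For each row block, the decoder keeps two orthonormal lists $\bs v_1,\bs v_2,\dots$ and $\bs u_1,\bs u_2,\dots$. Let $\Pi_t$ and $\Xi_t$ be the projections onto the orthogonal complements of $\{\bs v_j\}_{j\le t}$ and $\{\bs u_j\}_{j\le t}$. To \emph{extend} a list by a vector means to append its normalized Gram--Schmidt residual. If that residual is zero, any unit vector orthogonal to the list is appended, by a fixed rule. The $\bs v_t$ are always chosen to vanish on the first copy of the pilot.

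The quantities $\hat\bx(0)$, $\hat{\bs p}_0$ and $\hat{\bs h}_0$ are zero. In iteration $t\in[T]$, Steps 1--4 are carried out in every row block, and are followed by Step 5. We omit the index $\sfr$ from vectors and scalars in Steps 1--4.

\begin{enumerate}
\item Obtain $\bs v_t$ by extending the first list by
\[
 \hat{\bs s}_t=\Big(\bs 0,\ \sqrt{W_{\sfr0}}\,\bs d,\ \big(\sqrt{W_{\sfr\sfc}/N}\,\hat\bx_\sfc(t-1)\big)_{\sfc}\Big).
\]
Estimate $\rho_t:=\<\bs v_t,\bs s\>$, using $\bs d$ for the pilot part and \eqref{eq:calib} for the rest. Let $\hat\rho_t$ be the estimate rounded to $\theta\mathbb Z$.

\item Set $\hat q_t=\sum_{j\le t}\hat\rho_j^2$ and
\begin{equation}\label{eq:pupdate}
 \hat{\bs p}_t=\hat{\bs p}_{t-1}+\hat\rho_t\,\Xi_{t-1}\bG\bs v_t+\sqrt N\,\hat\rho_t^2\sum_{j<t}\hat\alpha_j\bs u_j .
\end{equation}

\item If $\eta<\hat q_t<1$, draw a fresh standard Gaussian vector $\bs\xi_t$ and set
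\begin{equation}\label{eq:smooth}
 \bar q_t=\hat q_t-\eta,\qquad
 \bar{\bs p}_t=\frac{\bar q_t}{\hat q_t}\,\hat{\bs p}_t+\sqrt{\frac{\eta\bar q_t}{\hat q_t}}\;\bs\xi_t .
\end{equation}
Otherwise set $\bar q_t=0$ and $\bar{\bs p}_t=\bs0$. Obtain $\bs u_t$ by extending the second list by $\bs\psi_t=\gout(\bar{\bs p}_t,\bs y;1-\bar q_t)$, where $\gout$ acts entrywise.

\item Let $\bs d^+=(\bs d,\bs0,\bs0)$, and let $\hat\alpha_t$ be $\<\bs d^+,\bG^{\mathsf T}\bs u_t\>/\sqrt{\eta N}$ rounded to $\theta\mathbb Z$. Set
\begin{equation}\label{eq:hupdate}
 \hat{\bs h}_t=\hat{\bs h}_{t-1}+\hat\alpha_t\,\Pi_t\bG^{\mathsf T}\bs u_t+\sqrt N\,\hat\alpha_t^2\sum_{j\le t}\hat\rho_j\bs v_j .
\end{equation}

\item For each $\sfc$, form $\bs h_\sfc(t)=\sum_\sfr\sqrt{W_{\sfr\sfc}}\,[\hat{\bs h}_{\sfr,t}]_\sfc$, where $[\cdot]_\sfc$ extracts block $\sfc$. In the coding setting, obtain $\hat\bx_\sfc(t)$ by applying the softmax function to each section of $\bs h_\sfc(t)$. In the scalar setting, sort the coordinates by their values in $\bs h_\sfc(t)$ and split them into $K$ consecutive groups of equal size. Estimate the average of $\bx_\sfc$ over each group by \eqref{eq:calib}, and let $\hat\bx_\sfc(t)$ equal this estimate on the group.
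\end{enumerate}

The last terms of \eqref{eq:pupdate} and \eqref{eq:hupdate} take the place of the Onsager corrections. In the scalar setting, no step uses a prior.

\paragraph{State Evolution.}
Let $P_X$ be a reference distribution with $\E\|X\|^2=1$. Starting from $E_\sfc(0)=1$, define for $t\ge1$
\begin{equation}\label{eq:SE}
\begin{gathered}
 \tau_\sfr(t)=\sum_{\sfc=1}^\C W_{\sfr\sfc}E_\sfc(t-1)+6\eta,\qquad
 \gamma_\sfc(t)=\Big(\delin\sum_{\sfr=1}^\R W_{\sfr\sfc}J(\tau_\sfr(t))-\eta\Big)_+,\\
 E_\sfc(t)=\mmse(\gamma_\sfc(t)).
\end{gathered}
\end{equation}
For $\eta=0$ this is the usual coupled recursion for Bayes GAMP. It appears only in the analysis. We make two assumptions.

\medskip
\textbf{(A1)} $\|\bx_0-\bs d\|\le\theta$, and $\big|\|\bx_\sfc\|^2/N-1\big|\le\theta$ for all $\sfc\in[\C]$.

\textbf{(A2)} $\mmse_\sfc(\gamma)\le\mmse(\gamma)+\eta$ for all $\sfc\in[\C]$ and $\gamma\ge0$.

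\begin{theorem}\label{thm:SE}
There is an absolute integer $a\ge9$ with the following property. Let $\kappa\ge10$ be an integer that is at least as large as each of
\[
 1/\eta,\quad \R,\quad \C,\quad T,\quad \delin,\quad 1/\delin,\quad 1/\mu,\quad \max_\sfc\|\bx_\sfc\|_\infty .
\]
Take $\theta=\kappa^{-a}$ and $K=\kappa^6$, and let $N\ge\theta^{-5}$ be a multiple of $K$. In either setting, if \textbf{(A1)} and \textbf{(A2)} hold, then with probability at least $1-e^{-\kappa}$,
\begin{equation}\label{eq:SEbound}
 \frac1N\|\bx_\sfc-\hat\bx_\sfc(t)\|^2\le E_\sfc(t)+3\eta\qquad\text{for all }\sfc\in[\C],\ 0\le t\le T .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:pfSE}. With these parameters there are at most $\theta^{-4}$ calibration rows. The conditions do not involve the section size $M$, and they involve the channel only through $\mu$.

\section{MMSE and the performance of calibrated GAMP}\label{sec:bayes}

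For $u\in(0,1]$, let $\Gamma(u)=\sup\{\gamma\ge0:\mmse(\gamma)\ge u\}$, with $\sup\emptyset=0$. In this section $M=1$. Then $\mmse(\gamma)\le1/\gamma$, so $\Gamma(u)\le1/u$.

\begin{defi}[Potential function]
For $E\in(0,1]$, let
\begin{equation}
 U(E)=\int_E^1\big(\Gamma(u)-\delta J(u)\big)\,du .
\end{equation}
For $\epsilon\in(0,1)$, let $E^\star_\epsilon$ be the smallest minimizer of $U$ on $[\epsilon,1]$. The channel is \emph{regular} if $\int_0^\tau J=O(\tau^{b_0})$ as $\tau\to0$, for some $b_0>0$. In that case $U(0)\in(-\infty,\infty]$ is well defined, and $E^\star_0$ denotes the smallest minimizer of $U$ on $[0,1]$.
\end{defi}

Regular channels include finite quantizers followed by arbitrary noise. They also include linear regression, phase retrieval and rectified linear regression with additive Gaussian output noise (Appendix~\ref{app:J}). The cutoff $\epsilon$ is needed for noiseless channels, where $U$ can tend to $-\infty$ at zero. Whenever $U$ has a global minimizer $E^\star>0$, we have $E^\star_\epsilon\le E^\star$ for all $\epsilon\le E^\star$.

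The I-MMSE relation \cite{GSV} gives
\begin{equation}\label{eq:legendre}
 \int_E^1\Gamma=\int_0^\infty(\mmse(\gamma)-E)_+\,d\gamma
 =\sup_{\gamma\ge0}\big\{2I(X;\sqrt\gamma X+G_0)-\gamma E\big\}.
\end{equation}
The output term of the replica-symmetric potential $f_{\rm RS}(q,r)$ of \cite{BKMMZ} has derivative $\delta J(1-q)/2$. Therefore $U(E)$ equals $-2\inf_r f_{\rm RS}(1-E,r)$ up to a constant. The following known result explains the meaning of the minimizer. Our proofs do not use it.

\begin{theorem}[MMSE for the i.i.d.\ design \cite{BKMMZ}; see {\cite[Theorem 2]{PHV}}]\label{thm:iid}
Let $\bs A_{\rm iid}$ have i.i.d.\ $\normal(0,1/n)$ entries, let $m/n\to\delta$, and let $\bx$ be i.i.d.\ from $P_X$. Assume the moment, continuity and noise hypotheses of \cite[Theorems 1--2]{BKMMZ}, that the model has no sign symmetry, and that $U$ has a unique minimizer $E^\star$. Then $\frac1n\E\|\bx-\E\{\bx\mid\bs A_{\rm iid},\bs y\}\|^2\to E^\star$.
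\end{theorem}

We can now state the main result.

\begin{theorem}\label{thm:main}
Fix a nontrivial channel and $\delta>0$. There are constants $c>0$ and $n_0$, depending only on these, such that the following holds for $n\ge n_0$ and $\epsilon=n^{-c}$. There exist a random non-adaptive sensing matrix with at most $(1+5\epsilon)\delta n$ rows and a decoder running in time $O(n^3)$, neither of which depends on the signal or its distribution, with the following guarantee. Suppose that either
\begin{itemize}
\item[(a)] $\bx$ is any fixed vector with $\|\bx\|^2=n$ and $\|\bx\|_\infty\le n^c$, and $P_X$ is its empirical distribution; or
\item[(b)] $\bx$ is i.i.d.\ from $P_X$, with $\E X^2=1$, $\E X^4\le n^{4c}$ and $\PP(\|\bx\|_\infty>n^c)\le\epsilon$.
\end{itemize}
Then each measurement has strength $\E z_i^2\in[1,1+\epsilon]$, and with probability at least $1-2\epsilon$,
\begin{equation}\label{eq:main}
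 \frac1n\|\hat\bx-\bx\|^2\le E^\star_\epsilon+2\epsilon .
\end{equation}
If the channel is regular, \eqref{eq:main} holds with $E^\star_0$ in place of $E^\star_\epsilon$. If the channel is even, the left side of \eqref{eq:main} is replaced by $\min_\pm\frac1n\|\hat\bx\pm\bx\|^2$.
\end{theorem}

The proof is in Section~\ref{sec:pfmain}. Condition (b) holds for every fixed sub-Gaussian prior with unit second moment, once $n$ is large. For such a prior and a regular channel in the setting of Theorem~\ref{thm:iid}, the decoder is thus within $2n^{-c}$ of the limiting MMSE.

The theorem does not assume a unique minimizer or any distance from a phase transition. At a first-order transition, the decoder attains the smaller of the competing errors. For an even channel, the sign cannot be recovered without some knowledge of the signal.

Let $\bar d(P_X)=\limsup_{s\to\infty}H(\lfloor sX\rfloor)/\log s$ be the upper information dimension.

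\begin{corr}[Noiseless thresholds]\label{cor:noiseless}
Let $\bx$ be i.i.d.\ from a fixed sub-Gaussian prior with $\E X^2=1$. The error in Theorem~\ref{thm:main} is $O(n^{-c'})$ for some $c'>0$ in each of the following cases:
\begin{itemize}
\item $y=z$ or $y=z^2$, and $\delta>\bar d(P_X)$;
\item $y=\max\{z,0\}$, and $\delta>2\bar d(P_X)$.
\end{itemize}
\end{corr}

\begin{proof}
Let $j_0=\liminf_{\tau\to0}\tau J(\tau)$, and note that $\tau J(\tau)=\E\{\E\{G\mid P,Y\}^2\}$. For $y=z$ we have $j_0=1$. The same is true for $y=z^2$, because $\operatorname{sign}(P)\sqrt Y=Z$ with probability tending to one. For $y=\max\{z,0\}$, the pair $(P,Y)$ determines $G$ when $Z>0$, so $j_0\ge\E\{G^2\mathbf 1_{Z>0}\}=1/2$. In each case $\Delta:=\delta j_0-\bar d(P_X)>0$.

By \eqref{eq:legendre} and the bound $\mmse(\gamma)\le1/\gamma$,
\[
 \int_\epsilon^1\Gamma\le2I(X;\epsilon^{-1/2}X+G_0)\le2H(\lfloor\epsilon^{-1/2}X\rfloor)+\log2 .
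\]
Hence $U(\epsilon)\le-(\Delta/2)\log(1/\epsilon)$ for small $\epsilon$. Since $J(u)\le1/u$, we also have $U(E)\ge-\delta\log(1/E)$ for all $E$. It follows that $E^\star_\epsilon\le\epsilon^{\Delta/(2\delta)}$.
\end{proof}

\section{Sparse regression codes}\label{sec:codes}

In the coding setting, the vector $\bs z$ is the codeword of a spatially coupled SPARC \cite{BDM,RHV}, shifted by a known vector that comes from the pilot. The calibration rows are transmitted too. For every message, the entries of $\bs z$ are i.i.d.\ $\normal(0,1)$ over the random design.

On the Gaussian channel $Y=\sqrt{\mathsf{snr}}\,Z+\normal(0,1)$ we send $\bs z$ itself, so the power constraint holds in expectation. On a discrete memoryless channel we follow \cite{BDM} and send $Q(z_i)$. Here $Q$ is constant on each of finitely many intervals, and maps $\normal(0,1)$ to a capacity-achieving input law. In both cases $I(Z;Y)$ equals the capacity $\Capa$.

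\begin{theorem}\label{thm:codes}
There is an absolute constant $a_*$ such that the following holds for the Gaussian channel and for every discrete memoryless channel with $\Capa>0$. For all sufficiently small $\epsilon$, there is a spatially coupled SPARC with an outer Reed--Solomon code such that:
\begin{enumerate}
\item the overall rate is at least $(1-\epsilon)\Capa$, and the block length is at most $\epsilon^{-a_*}$;
\item encoding and decoding take time $\epsilon^{-O(1)}$, where the exponent depends on the channel;
\item for every message, the block error probability, averaged over the design, is at most $e^{-1/\epsilon}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pfcodes}. Polar codes are known to have a polynomial gap to capacity, with much better exponents \cite{GX,HAU,GRY}. To our knowledge, Theorem~\ref{thm:codes} is the first such result for efficiently decoded SPARCs.

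\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:SE}}\label{sec:pfSE}

We write $X\lesssim Y$ if $X\le\kappa^{C}Y$ for an absolute constant $C$ that does not depend on $a$. Sums over iterations or blocks cost a factor of at most $\kappa$ each. We never apply this notation recursively in $t$. The integer $a$ is chosen last, so that each of the finitely many bounds of the form $\lesssim\theta$ is as small a power of $1/\kappa$ as we need.

\subsubsection{Calibration and Gaussian representation}

\begin{lemma}\label{lem:calib}
If $\bs v$ is independent of the batch, the error of \eqref{eq:calib} is $\lesssim\theta\|\bs v\|$, except with probability $2e^{-c_1/\theta}$ for an absolute $c_1>0$.
\end{lemma}

\begin{proof}
Take $\|\bs v\|=1$ and consider one row. Let $\hat P=\<\bs a^0,\bs d\>/\sqrt2$, and let $\chi(\hat P,Y)$ be the sign in \eqref{eq:calib}. The Gaussian variable $\<\bs a,\bs v\>$ is uncorrelated with $\hat P$, and has covariance $\<\bs v,\bar\bx\>/\sqrt2$ with $Z$. Conditioning on $(\hat P,Z)$ gives
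\[
 \E\{\chi\,\<\bs a,\bs v\>\}=\<\bs v,\bar\bx\>\,\mu(\Sigma),\qquad
 \mu(\Sigma)=\frac{\E\{\chi(\hat P,Y)\,(Z-\E\{Z\mid\hat P\})\}}{\sqrt2\,\operatorname{Var}(Z\mid\hat P)},
\]
where $\Sigma$ is the covariance of $(\hat P,Z)$. By \textbf{(A1)}, $\Sigma$ is within $O(\theta)$ of the nonsingular covariance $\Sigma_0$ of \eqref{eq:PZY} at $\tau=1/2$. Also $\mu(\Sigma_0)=\mu$.

The quantity $\mu(\Sigma)$ integrates a fixed function of $(p,z)$, bounded by one, against a linear function times a Gaussian density. It is therefore Lipschitz near $\Sigma_0$, with an absolute constant. Finally, each summand in \eqref{eq:calib} is bounded in absolute value by that of a standard Gaussian. Their average is within $\theta$ of its mean, except with probability $2\exp(-c_1\theta^2\theta^{-3})$.
\end{proof}

Fix a row block, and define
\begin{equation}
 \bs s_t=\Pi_t\bs s,\qquad \sigma_t=\|\bs s_t\|^2=\sigma_0-\sum_{j\le t}\rho_j^2,\qquad \bs w_t=\bs s_t/\sigma_t .
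\end{equation}
By \textbf{(A1)}, $|\sigma_0-1|\le3\theta$. The $\bs v_j$ vanish on the first copy of the pilot, so $\sigma_t\ge\eta/2$ for every $t$.

Applying Gram--Schmidt to $\bs s,\bs v_1,\bs v_2,\dots$ produces, after $\bs s/\|\bs s\|$, the unit vectors
\[
 \bs e_t=\sqrt{\sigma_{t-1}/\sigma_t}\;(\bs v_t-\rho_t\bs w_{t-1}).
\]
From $\bs s_t=\bs s_{t-1}-\rho_t\bs v_t$ we obtain
\begin{equation}\label{eq:w}
 \bs w_t=\bs w_{t-1}-\beta_t\bs e_t,\qquad
 \beta_t=\frac{\rho_t}{\sqrt{\sigma_t\sigma_{t-1}}},\qquad
 \beta_t^2=\frac1{\sigma_t}-\frac1{\sigma_{t-1}} .
\end{equation}
The projection onto the orthogonal complement of $\{\bs s,\bs v_1,\dots,\bs v_t\}$ is $\Pi'_t=\Pi_t-\bs s_t\bs w_t^{\mathsf T}$.

\begin{lemma}\label{lem:cond}
On an enlarged probability space there are vectors $\bs g_t$ and $\bs f_t$, for every row block and every $t\le T$, such that
\begin{equation}\label{eq:gf}
 \Xi_{t-1}\bG\bs e_t=\Xi_{t-1}\bs g_t,\qquad \Pi'_t\bG^{\mathsf T}\bs u_t=\Pi'_t\bs f_t .
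\end{equation}
Each is standard Gaussian given the history preceding the corresponding product in Step 2 or Step 4. In particular, they are mutually independent, and independent of all the pairs $(\bs z_\sfr,\bs y_\sfr)$.
\end{lemma}

\begin{proof}
Let the history start with all the pairs $(\bs z_\sfr,\bs y_\sfr)$. Add each calibration batch and each $\bs\xi_t$ when it is used. Add $\bG\bs e_t$ in Step 2, and $\bG^{\mathsf T}\bs u_t$ in Step 4. Since $\bs v_t$ lies in the span of $\bs s,\bs e_1,\dots,\bs e_t$, the history determines everything the decoder has computed.

Let $\Xi,\Pi'$ be the current projections of a row block. We claim that, given the history, $\bG-\Xi\bG\Pi'$ is known, while $\Xi\bG\Pi'$ is a standard Gaussian matrix between the ranges of $\Pi'$ and $\Xi$, independently across row blocks. This holds initially, because $\bs y$ depends on $\bG$ only through $\bG\bs s$. Each new product reveals one column or one row of the remaining matrix, in an orthonormal basis determined by the history. The claim therefore persists.

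Now $\bs e_t$ is a unit vector in the range of $\Pi'_{t-1}$, and $\bs u_t$ is a unit vector in the range of $\Xi_{t-1}$. So the left sides of \eqref{eq:gf} are conditionally $\normal(0,\Xi_{t-1})$ and $\normal(0,\Pi'_t)$. Complete them with independent standard Gaussian components on the complementary subspaces, and add these components to the history.
\end{proof}

Let $\Omega$ be the event that every calibration satisfies the bound of Lemma~\ref{lem:calib} and that, for every row block and every $t\le T$,
\begin{equation}\label{eq:Omega}
 \|\bs z\|,\ \|\bs g_t\|\le3\sqrt{m_0},\qquad
 \|(I-\Xi_{t-1})\bs g_t\|,\ \|(I-\Pi'_t)\bs f_t\|,\ |\<\bs d^+,\Pi'_t\bs f_t\>|\le\theta\sqrt N .
\end{equation}
Conditionally on the history, the last three quantities are norms of centered Gaussian vectors of dimension at most $T+1$ and covariance at most $I$. As $\theta^2N\ge\theta^{-3}$, a union bound gives $\PP(\Omega^c)\le e^{-\kappa}/3$ when $a$ is large.

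\subsubsection{The iterates are close to Gaussian observations}

For $b\in\reals^t$ with $\|b\|<1$, let $\sigma^b_j=1-\sum_{i\le j}b_i^2$ and
\begin{equation}
 \bs\zeta^b=\bs z-\sum_{j\le t}\frac{b_j}{\sqrt{\sigma_j^b\sigma_{j-1}^b}}\,\bs g_j,\qquad
 \bs p^b=\bs z-\sigma^b_t\,\bs\zeta^b .
\end{equation}
The next lemma is the central step. Its proof does not use the quality of any earlier estimate, which is why errors do not compound.

\begin{lemma}\label{lem:approx}
On $\Omega$, the following hold for every row block and every $t\le T$, with $b=(\hat\rho_1,\dots,\hat\rho_t)$:
\begin{gather}
 |1-\hat q_t-\sigma_t|\lesssim\theta,\qquad \hat q_t\le1-\eta/3,\qquad |\hat\alpha_t|\lesssim1,\label{eq:ap1}\\
 \|\hat{\bs p}_t-\bs p^b\|\lesssim\theta\sqrt N,\qquad
 |\<\bs u_j,\bs\zeta^b\>-\sqrt N\hat\alpha_j|\lesssim\theta\sqrt N\quad(j\le t).\label{eq:ap2}
\end{gather}
Moreover, with $\hat\gamma_\sfc(t)=\sum_\sfr W_{\sfr\sfc}\sum_{j\le t}\hat\alpha_{\sfr,j}^2$,
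\begin{equation}\label{eq:ap3}
 \Big\|\bs h_\sfc(t)-\hat\gamma_\sfc(t)\bx_\sfc-\sum_\sfr\sum_{j\le t}\sqrt{W_{\sfr\sfc}}\,\hat\alpha_{\sfr,j}[\bs f_{\sfr,j}]_\sfc\Big\|\lesssim\theta\sqrt N .
\end{equation}
\end{lemma}

\begin{proof}
Calibration and \textbf{(A1)} give $|\hat\rho_j-\rho_j|\lesssim\theta$ for every $j$. This proves the first two claims in \eqref{eq:ap1}. Define the exact quantities
\[
 \bs\zeta_t=\frac{\bs z}{\sigma_0}-\sum_{j\le t}\beta_j\bs g_j,\qquad
 \bs p_t=\bs z-\sigma_t\bs\zeta_t,\qquad
 \alpha_t=\frac{\<\bs u_t,\bs\zeta_t\>}{\sqrt N}.
\]
All the $\sigma_j$ and $\sigma_j^b$ are at least $\eta/3$. Together with \eqref{eq:Omega}, this gives
\begin{equation}\label{eq:exact}
 |\beta_t|,\ |\alpha_t|\lesssim1,\qquad
 \|\bs\zeta_t-\bs\zeta^b\|,\ \|\bs p_t-\bs p^b\|\lesssim\theta\sqrt N .
\end{equation}
By \eqref{eq:w}, $\bG\bs w_t=\bs z/\sigma_0-\sum_{j\le t}\beta_j\bG\bs e_j$. Hence \eqref{eq:gf} implies
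\begin{equation}\label{eq:key}
 \Xi_i\bs\zeta_t=\Xi_i\bG\bs w_t\qquad\text{for }i\ge t-1 .
\end{equation}
In particular $\sqrt N\alpha_t=\<\bs u_t,\bG\bs w_t\>$. Since $\Pi_t=\Pi'_t+\bs s_t\bs w_t^{\mathsf T}$, we get
\begin{equation}\label{eq:inobs}
 \Pi_t\bG^{\mathsf T}\bs u_t=\Pi'_t\bs f_t+\sqrt N\alpha_t\,\bs s_t .
\end{equation}

\emph{The pilot.} The vector $\bs d^+$ is orthogonal to all the $\bs v_j$, so $\<\bs d^+,\bs s_t\>=\sqrt\eta\,\<\bs d,\bx_0\>$. Taking the inner product of \eqref{eq:inobs} with $\bs d^+$ gives $|\hat\alpha_t-\alpha_t|\lesssim\theta$. This completes \eqref{eq:ap1}.

\emph{The output side.} For $j<i$ we have $|\<\bs u_j,\bs g_i\>|\le\|(I-\Xi_{i-1})\bs g_i\|\le\theta\sqrt N$. Therefore
\begin{equation}\label{eq:frozen}
 |\<\bs u_j,\bs\zeta_t\>-\sqrt N\alpha_j|=\Big|\sum_{j<i\le t}\beta_i\<\bs u_j,\bs g_i\>\Big|\lesssim\theta\sqrt N\qquad(j\le t).
\end{equation}
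With \eqref{eq:exact}, this proves the second claim in \eqref{eq:ap2}.

Next, $\bs p_0=\bs0$ and $\bs p_t-\bs p_{t-1}=\sigma_{t-1}\bs\zeta_{t-1}-\sigma_t\bs\zeta_t$. By \eqref{eq:key},
\[
 \Xi_{t-1}(\bs p_t-\bs p_{t-1})=\Xi_{t-1}\bG(\bs s_{t-1}-\bs s_t)=\rho_t\,\Xi_{t-1}\bG\bs v_t .
\]
By \eqref{eq:frozen}, the component of $\bs p_t-\bs p_{t-1}$ along $\bs u_j$, for $j<t$, is $\sqrt N\rho_t^2\alpha_j$ up to an error $\lesssim\theta\sqrt N$. Also,
\[
 \Xi_{t-1}\bG\bs v_t=\Xi_{t-1}\big(\sqrt{\sigma_t/\sigma_{t-1}}\,\bs g_t+\rho_t\bs\zeta_{t-1}\big)
\]
has norm $\lesssim\sqrt N$. So each increment in \eqref{eq:pupdate} differs from the corresponding increment of $\bs p_t$ by $\lesssim\theta\sqrt N$. Summing the increments and using \eqref{eq:exact} proves the first claim in \eqref{eq:ap2}.

\emph{The input side.} By \eqref{eq:inobs} and $\bs s=\bs s_t+\sum_{j\le t}\rho_j\bs v_j$,
\begin{multline*}
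 \Pi_t\bG^{\mathsf T}\bs u_t+\sqrt N\hat\alpha_t\sum_{j\le t}\hat\rho_j\bs v_j-\big(\bs f_t+\sqrt N\hat\alpha_t\bs s\big)\\
 =-(I-\Pi'_t)\bs f_t+\sqrt N(\alpha_t-\hat\alpha_t)\bs s_t+\sqrt N\hat\alpha_t\sum_{j\le t}(\hat\rho_j-\rho_j)\bs v_j .
\end{multline*}
The right side has norm $\lesssim\theta\sqrt N$. Multiply by $\hat\alpha_t\sqrt{W_{\sfr\sfc}}$, extract block $\sfc$, and sum over iterations and row blocks. Since $\sqrt N[\bs s_\sfr]_\sfc=\sqrt{W_{\sfr\sfc}}\,\bx_\sfc$, this gives \eqref{eq:ap3}.
\end{proof}

\subsubsection{The two denoising steps}

The coefficients in Lemma~\ref{lem:approx} depend on the Gaussian vectors. Because they are rounded, we can handle this dependence by a union bound.

\begin{lemma}\label{lem:out}
Outside an event of probability $e^{-\kappa}/3$, on $\Omega$ we have, for every row block and every $t\le T$,
\[
 \sum_{j\le t}\hat\alpha_j^2\ge\delin J(1-\bar q_t)-\eta .
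\]
\end{lemma}

\begin{proof}
Fix a row block, an iteration $t$, and a deterministic $b\in(\theta\mathbb Z)^t$ with $q:=\|b\|^2\le1-\eta/3$. Put $\bar q=(q-\eta)_+$. For a vector $\bs p$, let $\bs\psi(\bs p)$ be the vector produced by Step 3 from $q$, $\bs p$ and $\bs\xi_t$, in place of $\hat q_t$, $\hat{\bs p}_t$ and $\bs\xi_t$. Let $B(\bs p)$ be the event
\[
 2\<\bs\psi(\bs p),\bs\zeta^b\>-\|\bs\psi(\bs p)\|^2<N\big(\delin J(1-\bar q)-\eta/2\big).
\]

We first bound the probability of $B(\bs p^b)$ under the law $\PP_1$ in which the entries of $\bs z$ have variance $1$ instead of $\sigma_0$. The coordinates are then i.i.d. In one coordinate, by the telescoping identity in \eqref{eq:w}, $\zeta^b$ has variance $1/(1-q)$. It has covariance $1$ with $z$, and is uncorrelated with $p^b$. The smoothed variable $\bar p$ from \eqref{eq:smooth} has variance $\bar q$ and covariance $\bar q$ with $z$, and is also uncorrelated with $\zeta^b$.

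Thus $(\bar p,z,y)$ has the law \eqref{eq:PZY} with $\tau=1-\bar q$, and $\E\{\zeta^b\mid\bar p,z,y\}=(z-\bar p)/\tau$. Consequently
\[
 \psi=\E\{\zeta^b\mid\bar p,y\},\qquad \E\{2\psi\zeta^b-\psi^2\}=J(1-\bar q).
\]
The variable $\zeta^b$ is Gaussian with variance at most $3/\eta$. By Jensen's inequality, $\psi$ is sub-Gaussian with the same parameter. So $2\psi\zeta^b-\psi^2$ has sub-exponential norm $O(1/\eta)$, and Bernstein's inequality gives
\begin{equation}\label{eq:bern}
 \PP_1(B(\bs p^b))\le\exp(-c_2N/\kappa^5)
\end{equation}
for an absolute $c_2>0$.

We now change measure twice. The likelihood ratio of $\normal(0,\sigma_0I_{m_0})$ with respect to $\normal(0,I_{m_0})$ has second moment $(1-(\sigma_0-1)^2)^{-m_0/2}\le e^{9\theta^2m_0}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:com1}
 \PP(B(\bs p^b))\le e^{5\theta^2m_0}\,\PP_1(B(\bs p^b))^{1/2}.
\end{equation}
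Let $\Delta\lesssim\theta\sqrt N$ be the deterministic bound on $\|\hat{\bs p}_t-\bs p^b\|$ in \eqref{eq:ap2}. Condition on the history before $\bs\xi_t$ is drawn, which determines $\hat{\bs p}_t$, $\bs p^b$, $\bs\zeta^b$ and $\bs y$. In \eqref{eq:smooth}, replacing $\bs p^b$ by $\hat{\bs p}_t$ amounts to shifting $\bs\xi_t$ by a vector of norm at most $\|\hat{\bs p}_t-\bs p^b\|/\sqrt\eta$. If $\bar q=0$, it has no effect. The likelihood ratio of a shift of norm $r$ has second moment $e^{r^2}$. The Cauchy--Schwarz and Jensen inequalities therefore give
\begin{equation}\label{eq:com2}
 \PP\big(B(\hat{\bs p}_t),\ \|\hat{\bs p}_t-\bs p^b\|\le\Delta\big)\le e^{\Delta^2/(2\eta)}\,\PP(B(\bs p^b))^{1/2}.
\end{equation}

For large $a$, \eqref{eq:bern}--\eqref{eq:com2} bound the last probability by $\exp(-c_2N/(5\kappa^5))$. There are at most $\R T(3/\theta)^T$ choices of the row block, $t$ and $b$. Since $N\ge\theta^{-5}$, the union of these events has probability at most $e^{-\kappa}/3$.

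Outside this union and on $\Omega$, take $b=(\hat\rho_1,\dots,\hat\rho_t)$. The vector $\bs\psi_t$ lies in the span of $\bs u_1,\dots,\bs u_t$, so
\[
 \sum_{j\le t}\<\bs u_j,\bs\zeta^b\>^2\ge2\<\bs\psi_t,\bs\zeta^b\>-\|\bs\psi_t\|^2\ge N\big(\delin J(1-\bar q_t)-\eta/2\big).
\]
By \eqref{eq:ap1} and \eqref{eq:ap2}, the left side differs from $N\sum_{j\le t}\hat\alpha_j^2$ by $\lesssim\theta N$.
\end{proof}

\begin{lemma}\label{lem:in}
Outside an event of probability $e^{-\kappa}/3$, on $\Omega$ we have, for every $\sfc$ and every $t\le T$,
\[
 \frac1N\|\bx_\sfc-\hat\bx_\sfc(t)\|^2\le\mmse(\hat\gamma_\sfc(t))+3\eta .
\]
\end{lemma}

\begin{proof}
Fix $\sfc$, $t$, and a deterministic array $(b_{\sfr j})$ with entries in $\theta\mathbb Z$ that obey the bound on $|\hat\alpha_t|$ in \eqref{eq:ap1}. Put
\[
 \gamma=\sum_{\sfr,j}W_{\sfr\sfc}b_{\sfr j}^2,\qquad
 \bs h^b=\gamma\bx_\sfc+\sum_{\sfr,j}\sqrt{W_{\sfr\sfc}}\,b_{\sfr j}[\bs f_{\sfr,j}]_\sfc .
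\]
By Lemma~\ref{lem:cond}, $\bs h^b\sim\normal(\gamma\bx_\sfc,\gamma I)$. Let $X'$ have the law that defines $\mmse_\sfc$, and let
\[
 F(h)=\frac{\E\{X'e^{\<h,X'\>-\gamma\|X'\|^2/2}\}}{\E\{e^{\<h,X'\>-\gamma\|X'\|^2/2}\}}
\]
be its posterior mean, applied to each section. We have $\|F\|\le\kappa$. The Jacobian of $F$ is a posterior covariance, so $F$ is $\kappa^2$-Lipschitz, and it is non-decreasing in the scalar setting.

The mean of $\|\bx_\sfc-F(\bs h^b)\|^2/N$ is $\mmse_\sfc(\gamma)$. In the coding setting this uses the symmetry between basis vectors. By Hoeffding's inequality and \textbf{(A2)},
\[
 \|\bx_\sfc-F(\bs h^b)\|^2/N\le\mmse(\gamma)+2\eta,
\]
except with probability $\exp(-N/(8\kappa^6))$. The logarithm of the number of choices of $\sfc$, $t$ and $b$ is $\lesssim\log(1/\theta)$. So the bound holds for all of them, outside an event of probability $e^{-\kappa}/3$. Taking $b_{\sfr j}=\hat\alpha_{\sfr,j}$, we have $\|F(\bs h_\sfc(t))-F(\bs h^b)\|\lesssim\theta\sqrt N$ by \eqref{eq:ap3}.

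In the coding setting $F$ is the softmax, so $\hat\bx_\sfc(t)=F(\bs h_\sfc(t))$. In the scalar setting, the oscillations of $F(\bs h_\sfc(t))$ over the $K$ groups sum to at most $2\kappa$, because $F$ is monotone. Hence some vector that is constant on each group lies within $2\kappa\sqrt{N/K}\le\eta\sqrt N/5$ of $F(\bs h_\sfc(t))$. Among such vectors, the one closest to $\bx_\sfc$ consists of the true group averages. On $\Omega$, it differs from $\hat\bx_\sfc(t)$ by $\lesssim\theta\sqrt N$.

In both settings,
\[
 \|\bx_\sfc-\hat\bx_\sfc(t)\|/\sqrt N\le\sqrt{\mmse(\hat\gamma_\sfc(t))+2\eta}+\eta/4,
\]
and squaring proves the claim.
\end{proof}

\subsubsection{Completing the proof}

With probability at least $1-e^{-\kappa}$, the conclusions of Lemmas~\ref{lem:approx}--\ref{lem:in} all hold. On this event we prove \eqref{eq:SEbound} by induction. The case $t=0$ follows from \textbf{(A1)}.

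Assume the bound for $t-1$. Since $\hat{\bs s}_t$ lies in the span of $\bs v_1,\dots,\bs v_t$, in row block $\sfr$ we have
\[
 \sigma_t\le\|\bs s-\hat{\bs s}_t\|^2\le\eta(1+\theta)^2+\theta^2+\sum_{\sfc=1}^\C W_{\sfr\sfc}E_\sfc(t-1)+3\eta .
\]
By \eqref{eq:ap1}, it follows that $1-\bar q_t\le1-\hat q_t+\eta\le\tau_\sfr(t)$. The function $J$ is non-increasing and the column sums of $\bs W$ are at most one. Lemma~\ref{lem:out} therefore gives $\hat\gamma_\sfc(t)\ge\gamma_\sfc(t)$. Lemma~\ref{lem:in} and the monotonicity of $\mmse$ now give \eqref{eq:SEbound} for $t$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

\subsubsection{Threshold saturation in polynomially many iterations}

The following lemma holds in both settings and uses only monotonicity.

\begin{lemma}\label{lem:sat}
Consider \eqref{eq:SE} with the $(\omega,\Lambda)$ base matrix, $\omega\ge1/\eta$ and $T\ge\Lambda/\eta$. There is a number $D\le1$ with $\max_\sfc E_\sfc(T)\le D$ such that, for every $D_0\in[0,D]$,
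\begin{equation}\label{eq:sat}
 (1-\eta)\,\delin\int_{D_0}^DJ(u+8\eta)\,du\le\int_{D_0}^D\Gamma(u)\,du+\eta .
\end{equation}
\end{lemma}

\begin{proof}
The recursion is monotone and starts from its largest state, so each $E_\sfc(t)$ is non-increasing in $t$. The sum $\sum_\sfc E_\sfc(t)$ decreases by at most $\Lambda$ in total. Hence there is a $t\in[T]$ with $E_\sfc(t-1)\le E_\sfc(t)+\eta$ for all $\sfc$. Fix this $t$, and let $D=\max_\sfc E_\sfc(t)$.

For all integers $\sfc$ and $\sfr$, define
\[
 \bar E_\sfc=\max\big(\{D_0\}\cup\{E_{\sfc'}(t):\sfc'\in[\Lambda],\ \sfc'\le\sfc\}\big),\qquad
 \bar\tau_\sfr=\frac1\omega\sum_{\sfc=\sfr-\omega+1}^{\sfr}\bar E_\sfc .
\]
Both sequences are non-decreasing and run from $D_0$ to $D$. Moreover, $\bar\tau_\sfr-\bar\tau_{\sfr-1}\le1/\omega\le\eta$, and $\tau_\sfr(t)\le\bar\tau_\sfr+7\eta$ for $\sfr\in[\R]$.

If $\bar E_\sfc>\bar E_{\sfc-1}$, then $\sfc\in[\Lambda]$ and $\bar E_\sfc=\mmse(\gamma_\sfc(t))$. For every $u\in(\bar E_{\sfc-1},\bar E_\sfc]$ we then have
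\[
 \Gamma(u)\ge\gamma_\sfc(t)\ge\frac{(1-\eta)\delin}{\omega}\sum_{\sfr=\sfc}^{\sfc+\omega-1}J(\bar\tau_\sfr+7\eta)-\eta .
\]
Integrate over this interval, sum over $\sfc$, and exchange the order of summation. This gives
\[
 \int_{D_0}^D\Gamma+\eta\ge(1-\eta)\,\delin\sum_\sfr J(\bar\tau_\sfr+7\eta)\,(\bar\tau_\sfr-\bar\tau_{\sfr-1}).
\]
Finally, $J(\bar\tau_\sfr+7\eta)\ge J(u+8\eta)$ for $u\in[\bar\tau_{\sfr-1},\bar\tau_\sfr]$.
\end{proof}

\subsubsection{Construction and analysis}

The decoder learns the pilot using the next lemma, which is proved in Appendix~\ref{app:pilot}.

\begin{lemma}\label{lem:pilot}
For every nontrivial channel there is a constant $C_0\ge2$ such that the following holds for small $\theta$ and $k=\theta^{-3}$. Suppose that $|\|\bar\bx\|^2-1|\le\theta^{C_0}$ and $|\|\bx_0\|-1|\le\theta/2$. There is a non-adaptive set of at most $\theta^{-C_0}$ measurements of the form
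\[
 z=\<\bs b,\bx_0\>+\<\bs a,\bar\bx\>,\qquad \|\bs b\|\le\theta,\quad \bs a\sim\normal(0,I),
\]
from which one can compute, in time $\theta^{-C_0}$, a unit vector $\bs d$ that satisfies $\|\bs d-\bx_0\|\le\theta$ with probability at least $1-\theta$. For an even channel, the conclusion is $\min_\pm\|\bs d\pm\bx_0\|\le\theta$.
\end{lemma}

\paragraph{Parameters.}
Let $\eta=\epsilon^{C_1}$, where $C_1\ge2$ depends only on the channel and is fixed below. Set
\begin{equation}\label{eq:params}
 \omega=\lceil1/\eta\rceil,\qquad \Lambda=\lceil\omega/\epsilon\rceil,\qquad T=\kappa=\lceil\Lambda/\eta\rceil .
\end{equation}
Take $\theta$ and $K$ from Theorem~\ref{thm:SE}, and $k=\theta^{-3}$. All these quantities and their inverses are $\epsilon^{-O(1)}$, with exponents that do not depend on $c$. By choosing $c$ small, we can make any fixed product of them smaller than $\sqrt n$.

Let $N$ be the largest multiple of $K$ with $\Lambda N\le n$. Choose $m_0$ so that
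\[
 (1+\epsilon)\delta\le(1-\eta)\delin\qquad\text{and}\qquad\delin\le(1+2\epsilon)\delta .
\]
For large $n$, and when $\|\bx\|_\infty\le1/\epsilon$, the conditions on $\kappa$ and $N$ in Theorem~\ref{thm:SE} hold.

\paragraph{The design.}
Permute the coordinates uniformly at random and form $\Lambda$ blocks of length $N$. The remaining coordinates, fewer than $\Lambda K$ in number, are estimated by zero. Let $\bx_0=\bs H\bar\bx$, where $\bs H$ has $k$ rows and i.i.d.\ $\normal(0,1/k)$ entries. Use the coupled rows with the $(\omega,\Lambda)$ base matrix, the calibration rows, and the rows of Lemma~\ref{lem:pilot}.

Every row is a linear functional of $\bx$ that is chosen in advance. We have $\E\|\bx_0\|^2=\E\|\bx_\sfc\|^2/N=1$, which gives the claim about measurement strength. The number of rows is at most
\[
 (1+\epsilon)(1+2\epsilon)\delta n+\theta^{-4}+\theta^{-C_0}\le(1+5\epsilon)\delta n .
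\]
The decoder computes $\bs d$, runs calibrated GAMP, and returns $\hat\bx(T)$. Each of the $T\le n$ iterations costs $O(n^2)$.

\paragraph{Verifying the assumptions.}
Each block is a sample from $P_X$, drawn without replacement in case (a) and independently in case (b). In both cases, the variance of the block average of a function is at most $1/N$ times its second moment. Chebyshev's inequality therefore gives $|\|\bx_\sfc\|^2/N-1|\le\theta^{C_0}$ for all $\sfc$, except with probability $\epsilon^{-O(1)}/n$.

The function $\mmse$ is continuous and decreases to zero. Choose $O(1/\eta)$ points $0=\gamma_0<\gamma_1<\cdots$ so that it drops by at most $\eta/2$ between consecutive points and after the last one. Let $L_j(u)$ be the risk, at the input $u$, of the Bayes estimator for $P_X$ at $\gamma_j$, clipped to $[-1/\epsilon,1/\epsilon]$. Set $L_j(u)=0$ for $|u|>1/\epsilon$. Then $L_j\le4/\epsilon^2$ and $\E L_j(X)\le\mmse(\gamma_j)$.

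If $\|\bx\|_\infty\le1/\epsilon$, then $\mmse_\sfc(\gamma_j)$ is at most the average of $L_j$ over block $\sfc$. By Chebyshev's inequality, all these averages are at most $\mmse(\gamma_j)+\eta/2$, except with probability $\epsilon^{-O(1)}/n$. Monotonicity then gives \textbf{(A2)}.

Since $k\|\bx_0\|^2/\|\bar\bx\|^2$ is chi-squared with $k$ degrees of freedom, $|\|\bx_0\|-1|\le\theta/2$ except with probability $O(\theta)$. Lemma~\ref{lem:pilot} now gives \textbf{(A1)}. If the channel is even and $\bs d$ is close to $-\bx_0$, we replace $(\bx_0,\bx)$ by $(-\bx_0,-\bx)$. This changes neither the law of the remaining data nor \textbf{(A2)}.

The coupled rows and calibration rows use randomness that is independent of everything above. We may therefore condition and apply Theorem~\ref{thm:SE}. With probability at least $1-2\epsilon$, the error per coordinate is at most
\begin{equation}\label{eq:almost}
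 D+3\eta+\Lambda K/(\epsilon^2n)\le D+\epsilon,
\end{equation}
where $D$ is given by Lemma~\ref{lem:sat}.

\paragraph{Bounding $D$.}
Let $D_0=E^\star_\epsilon$, or $D_0=E^\star_0$ for a regular channel. Suppose that $D\ge D_0+\epsilon$, and write $\mathcal J=\int_{D_0}^DJ$.

By Lemma~\ref{lem:J} and nontriviality, there are $i\ge1$ and $a_i\ne0$, depending only on the channel, such that
\[
 \mathcal J\ge\int_{1-\epsilon}^1J\ge a_i^2\epsilon^i .
\]
Since $U(D_0)\le U(D)$, we have $\int_{D_0}^D\Gamma\le\delta\mathcal J$. Also,
\[
 \int_{D_0}^DJ(u+8\eta)\,du\ge\mathcal J-\int_{D_0}^{D_0+8\eta}J .
\]
Substituting these bounds in \eqref{eq:sat} yields
\[
 \delta a_i^2\epsilon^{i+1}\le\epsilon\delta\mathcal J\le2\delta\int_{D_0}^{D_0+8\eta}J+\eta .
\]
The last integral is at most $8\eta/\epsilon$ if $D_0\ge\epsilon$, and it is $O(\eta^{b_0})$ for a regular channel. If $C_1$ is large enough, this is a contradiction for small $\epsilon$, uniformly in $P_X$. Hence $D<D_0+\epsilon$, and \eqref{eq:almost} proves the theorem. \qed

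\subsection{Proof of Theorem \ref{thm:codes}}\label{sec:pfcodes}

Let $P_X$ be uniform on the basis vectors of $\reals^M$. Define $\bar J=J/(2\Capa)$ and $\bar\Gamma=\Gamma/(2\log M)$. In Appendix~\ref{app:J} we show that, for the channels of the theorem,
\begin{equation}\label{eq:Jfacts}
 \int_0^1\bar J=1,\qquad \int_0^\tau\bar J=O(\tau^{1/3}),\qquad \nu:=2\int_0^{1/2}\bar J-1\in(0,1].
\end{equation}
The function $D\mapsto\int_0^D\bar J$ is concave, so
\begin{equation}\label{eq:tent}
 \int_0^D\bar J\ge D+\nu\min\{D,1-D\},\qquad D\in[0,1].
\end{equation}

\begin{lemma}\label{lem:sparc}
Uniformly in $D\in[0,1]$, we have $\int_0^D\bar\Gamma\le D+\nu\min\{D,1-D\}+O(M^{-\nu^2/50})$.
\end{lemma}

\begin{proof}
The I-MMSE relation gives $\int_0^1\Gamma=\int_0^\infty\mmse=2\log M$, so $\int_0^1\bar\Gamma=1$. It suffices to bound the two quantities
\begin{align*}
 \int_0^1(\bar\Gamma-1-\nu)_+&=\int_{1+\nu}^\infty\mmse(2s\log M)\,ds,\\
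 \int_0^1(1-\nu-\bar\Gamma)_+&=\int_0^{1-\nu}\big(1-\mmse(2s\log M)\big)\,ds .
\end{align*}
Indeed, the first bounds $\int_0^D\bar\Gamma-(1+\nu)D$, and the second bounds $(1-\nu)(1-D)-\int_D^1\bar\Gamma$.

Let $\gamma=2s\log M$ with $s>1$. Threshold the entries of $\sqrt\gamma X+G_0$ halfway between $\sqrt{2\log M}$ and $\sqrt\gamma$. This identifies $X$ except with probability $2M^{-(\sqrt s-1)^2/4}$, so $\mmse(\gamma)\le4M^{-(\sqrt s-1)^2/4}$. Since $(\sqrt{1+\nu}-1)^2/8\ge\nu^2/50$, the first quantity is $O(M^{-\nu^2/50})$.

Now let $s\le1-\nu$. The number $1-\mmse(\gamma)$ is the expected posterior probability of the true basis vector. Let $L$ be the likelihood ratio of that vector against pure noise, so that $\log L\sim\normal(\gamma/2,\gamma)$. Under pure noise, each softmax weight has mean $1/M$. Splitting according to whether $L>M^{1-\nu/2}$ gives
\[
 1-\mmse(\gamma)\le\PP(L>M^{1-\nu/2})+M^{-\nu/2}\le M^{-\nu^2/16}+M^{-\nu/2}.
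\]
This bounds the second quantity.
\end{proof}

Take $\eta=\epsilon^7$, the parameters \eqref{eq:params}, and $N=\theta^{-5}$. Let $M$ be the smallest power of two exceeding both $\Lambda N$ and $\epsilon^{-150/\nu^2}$. Let $m_0$ be the smallest integer for which
\[
 (1-\eta)\delin\ge(1+\epsilon)\frac{\log M}{\Capa}.
\]
Then $\delin=\Theta(\log(1/\epsilon))$. Assumptions \textbf{(A1)} and \textbf{(A2)} hold for every message, so Theorem~\ref{thm:SE} applies for small $\epsilon$.

Apply Lemma~\ref{lem:sat} with $D_0=0$, and divide by $2\log M$. Together with \eqref{eq:tent} and Lemma~\ref{lem:sparc}, this gives
\[
 (1+\epsilon)\Big(\int_0^D\bar J-O(\eta^{1/3})\Big)\le\int_0^D\bar\Gamma+\eta\le\int_0^D\bar J+O(\epsilon^3).
\]
Hence $\epsilon D\le\epsilon\int_0^D\bar J=O(\epsilon^{7/3})$, and $D\le\epsilon$ for small $\epsilon$.

Decode each section by the position of its largest entry in $\hat\bx(T)$. A wrong decision contributes at least $1/4$ to the squared error. So with probability at least $1-e^{-\kappa}$, at most a fraction $4(\epsilon+3\eta)\le5\epsilon$ of the sections are wrong. A Reed--Solomon code over $\mathbb F_M$ of length $\Lambda N$ and rate $1-O(\epsilon)$ corrects these errors in polynomial time.

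The block length is at most $\R m_0+\theta^{-4}$, which is bounded by an absolute power of $1/\epsilon$. The rate is at least
\[
 \frac{(1-O(\epsilon))\,\Lambda N\log M}{\R m_0+\theta^{-4}}=(1-O(\epsilon))\,\Capa .
\]
The running time is polynomial in $M$ and the block length. Rescaling $\epsilon$ by a constant completes the proof. \qed

\section{Discussion and future directions}\label{sec:disc}

We have shown that, when the sensing matrix can be designed, the Bayes-optimal error of a GLM can be approached at polynomial cost and without knowing the prior. Several questions remain.

Our exponents are far too large to guide a practical design. For coding, the optimal gap to capacity is of order $m^{-1/2}$ at block length $m$. It would be interesting to find the best exponent available to spatial coupling, and its analogue for estimation near a phase transition.

Calibrated GAMP differs from the algorithm of \cite{PHV}, and our design adds a low-rank term and a few rows to theirs. We do not know whether their unmodified algorithm also attains a polynomial rate. The proof of Lemma~\ref{lem:approx} does not depend on how the orthonormal lists are chosen, so calibration may help in other problems where message passing must run for a long time near a threshold.

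Finally, our decoder must know the channel and the norm of the signal, and Lemma~\ref{lem:cond} relies on Gaussian blocks. Unknown channels and designs built from fast transforms are natural next cases.

\appendix

\section{Properties of the output function}\label{app:J}

\paragraph{Proof of Lemma \ref{lem:J}.}
Let $P_\tau$ be a standard Brownian motion at time $1-\tau$, and let $Z$ be its value at time $1$. For $\tau<\tau'$, the formula for the mean of a Brownian bridge gives
\[
 \E\{(Z-P_\tau)/\tau\mid P_{\tau'},Z\}=(Z-P_{\tau'})/\tau' .
\]
By the Markov property,
\[
 \gout(P_{\tau'},Y;\tau')=\E\{\gout(P_\tau,Y;\tau)\mid P_{\tau'},Y\}.
\]
Jensen's inequality now shows that $J(\tau')\le J(\tau)$.

Next, $1-\tau J(\tau)$ is the MMSE of $G$ given $(P,Y)$, so $\tau J(\tau)\le1$. The Gaussian rate-distortion bound gives
\[
 2I(Z;Y\mid P)=2I(G;P,Y)\ge-\log(1-\tau J(\tau))\ge\tau J(\tau).
\]

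Finally, let $\tau=1-q$ and $\pi(p)=\PP(Y\in S\mid P=p)$. Gaussian integration by parts gives $\pi'(P)=\E\{\mathbf 1_S(Y)\gout(P,Y;\tau)\mid P\}$, so $J(\tau)\ge\E\,\pi'(P)^2$. In terms of the orthonormal Hermite polynomials $h_i$, we have $\pi(p)=\sum_ia_iq^{i/2}h_i(p/\sqrt q)$. The identity $h_i'=\sqrt i\,h_{i-1}$ gives \eqref{eq:hermite}. \qed

\paragraph{Regular channels.}
By Lemma~\ref{lem:J}, a channel is regular if $I(Z;Y\mid P)=O(\tau^{b_0})$. If $Y=\phi(Z)+\normal(0,\sigma^2)$, then
\[
 I(Z;Y\mid P)\le\frac{\E(\phi(Z)-\phi(P))^2}{2\sigma^2}.
\]
This is $O(\tau)$ for $\phi(z)=z$, $z^2$ or $\max\{z,0\}$.

Suppose instead that $Y$ depends on $Z$ only through a quantizer $Q$ with finitely many intervals. Then $\PP(Q(Z)\ne Q(P))=O(\sqrt\tau)$. Fano's inequality gives $I(Z;Y\mid P)\le H(Q(Z)\mid P)=O(\tau^{1/3})$.

\paragraph{Proof of \eqref{eq:Jfacts}.}
For the Gaussian channel, $J(\tau)=1/(\tau+1/\mathsf{snr})$, and all three claims follow.

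For a discrete channel, the second claim was just proved. Discard outputs of probability zero, and let $\pi_y(p,\tau)=\PP(Y=y\mid P_\tau=p)$. These functions are smooth and positive, and $\gout=\partial_p\log\pi_y$. Each $\pi_y(P_\tau,\tau)$ is a martingale as $\tau$ decreases. It\^o's formula for $-\sum_y\pi_y\log\pi_y$ gives
\[
 H(Y)-H(Y\mid P_\tau)=\frac12\int_\tau^1J .
\]
Since $I(Z;Y\mid P_\tau)\to0$ as $\tau\to0$, the left side tends to $I(Z;Y)=\Capa$. This is the first claim.

Because $\Capa>0$, some function $z\mapsto\Pout(\{y\}\mid z)$ has a jump. Its Hermite coefficients then satisfy $\sum_ii\,a_i^2=\infty$, since otherwise it would have a locally absolutely continuous version. By \eqref{eq:hermite}, $J(\tau)\to\infty$ as $\tau\to0$. Thus $\bar J$ is a non-increasing probability density on $[0,1]$ that is not uniform, and $\nu>0$. \qed

\section{Proof of Lemma \ref{lem:pilot}}\label{app:pilot}

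In this appendix, implied constants depend on the channel. For a measurable set $S$, let $F(p)=\E\,\Pout(S\mid p+G)$. Gaussian convolution is injective on bounded functions and produces real-analytic functions.

If the channel is not even, choose $S$ so that $\Pout(S\mid\cdot)$ is not almost everywhere even, and set $\Phi(p)=F(p)-F(-p)$. If the channel is even, choose $S$ so that $\Pout(S\mid\cdot)$ is not almost everywhere constant, and set $\Phi(p)=F(p)-F(0)$. In both cases $\Phi$ is not identically zero, and
\[
 \Phi(p)=c_\ell\,p^\ell+O(|p|^{\ell+2}),\qquad c_\ell\ne0,\quad \ell\ge1 .
\]
The integer $\ell$ is odd in the first case and even in the second.

Let $\lambda=(\theta/k)^{2\ell}$. Let $\bs o$ range over the standard basis vectors of $\reals^k$ and their pairwise sums and differences. For each $\bs o$ and each sign, take $\lambda^{-5\ell}$ measurements with $\bs b=\pm\lambda\bs o$. Choose $C_0$ large enough that $\theta^{C_0}\le\lambda^{2\ell}$.

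The variance of $\<\bs a,\bar\bx\>$ is then within $\lambda^{2\ell}$ of one. So the probability of $\{y\in S\}$ is $F(\pm\lambda\<\bs o,\bx_0\>)+O(\lambda^{2\ell})$. By Hoeffding's inequality, all the empirical frequencies are within $\lambda^{2\ell}$ of their means, except with probability $O(k^2)\exp(-2\lambda^{-\ell})\le\theta$.

We thus obtain each $\Phi(\lambda\<\bs o,\bx_0\>)$ within $O(\lambda^{2\ell})$, and hence each $\<\bs o,\bx_0\>^\ell$ within $O(\lambda)$. Take $\ell$th roots, after taking positive parts if $\ell$ is even. The resulting error is $O(\lambda^{1/\ell})=O(\theta^2/k^2)$.

If $\ell$ is odd, this gives every coordinate of $\bx_0$ to that accuracy, and we let $\bs d$ be the normalized estimate. If $\ell$ is even, it gives the numbers $|\<\bs o,\bx_0\>|$. By polarization, we obtain every entry of $\bx_0\bx_0^{\mathsf T}$ within $O(\theta^2/k^2)$. We let $\bs d$ be the normalized column with the largest estimated diagonal entry. That entry is at least $1/(2k)$.

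In both cases $\bs d$ is within $O(\theta^2)$ of $\bx_0/\|\bx_0\|$, up to sign in the even case. Since $|\|\bx_0\|-1|\le\theta/2$, the claimed accuracy follows. The number of measurements and the running time are $O(k^2\lambda^{-5\ell})$, which is at most $\theta^{-C_0}$ for large $C_0$. \qed

\end{document}
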